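# Foams with a wall and the Khovanov–Lauda categorification of the classical quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foamation turns the diagrams of categorified quantum $\mathfrak{sl}_k$ into foams. I extend it to types B, C and D, over $\mathbb Z$ and with $\mathfrak{gl}_N$-foams for every $N$ (even in type C). The foams may end on a wall, and they are evaluated by a closed formula extending that of Robert and Wagner. The new 2-functors are asymptotically faithful over $\mathbb Q$, and they are full on webs starting at the empty object.

## 1 Introduction

Mackaay [M1] defined 2-functors over $\mathbb F_2$ from the Khovanov–Lauda 2-category of $\mathfrak{sl}_k$ to $\mathfrak{sl}_3$-foams, and called them *foamation*. Here I construct foamation for $\mathfrak{so}_{2k+1}$, $\mathfrak{sp}_{2k}$ and $\mathfrak{so}_{2k+2}$, over $\mathbb Z$ and with $\mathfrak{gl}_N$-foams. The diagrams of the subalgebra $\mathfrak{sl}_k$ go to the usual foams. The remaining simple roots give facets ending on a boundary plane, the *wall*.

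In type A much has been done since [M1]. The signs were settled in [LQR, MPT], Queffelec and Rose [QR] treated every $N$, and Robert and Wagner [RW] found a closed evaluation formula. See [GMW, KRW] for recent developments. Outside type A, the closest works I know are the webs of Sartori and Tubbenhauer [ST], which are one categorical level lower, the rank one foam model for type D arc algebras [ETW], and the unoriented foams of Khovanov and Robert in characteristic two [KR]. Algebraic 2-representations exist in all types [R, KK], but I know of no earlier foamation in types B, C or D.

Section 3 defines an isotopy invariant evaluation of foams with a wall and shows that it is an integral polynomial. The main result is Theorem 4.2. Besides the 2-functors, it gives the asymptotic faithfulness which [M1] conjectured in type A. It also gives an analogue of the description of web algebras by cyclotomic quotients in [MPT, M2]. The exceptional types are not treated.

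Several ideas are borrowed. Colourings and the cancellation of poles by Kempe moves come from [RW]. The eigenvalues of the dots in types B and C follow Webster's unfurling [W]. Generating functions for bubbles are used as in [BSW].

## 2 The 2-category $\mathcal U(\mathfrak g)$

Fix $k\ge2$, and let $\mathfrak g$ be $\mathfrak{so}_{2k+1}$ (type B), $\mathfrak{sp}_{2k}$ (type C) or $\mathfrak{so}_{2k+2}$ (type D). The nodes $0,1,\dots,k-1$ form a chain, and in type D a further node $0'$ is joined to $1$. Put $|i|=i$ and $|0'|=0$. The pair of symmetrizers $(d_0,d_i)$, for $i\neq0$, is $(1,2)$, $(2,1)$, $(1,1)$ respectively. Write $\lambda_i=\langle\alpha_i^\vee,\lambda\rangle$, and write $\mathbf 1\{\cdot\}$ for the indicator of a condition.

If $|j|=|i|+1$ put $P_{ij}(u,v)=u-v$, except that $P_{01}=u^2-v$ in type B and $P_{01}=v^2-u$ in type C. For all other $i\ne j$ put $P_{ij}=1$. Let
$$Q_{ij}(u,v)=P_{ij}(u,v)P_{ji}(v,u),\qquad t_{ij}=Q_{ij}(1,0)=\pm1\qquad(i\neq j),$$
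and $Q_{ii}=0$. We use Rouquier's presentation [R], in the form of [B, Definition 1.1].

**Definition 2.1.** The additive $\mathbb Z$-linear 2-category $\mathcal U(\mathfrak g)$ has the integral weights as objects. Its 1-morphisms are generated by $\mathcal E_i1_\lambda\colon\lambda\to\lambda+\alpha_i$ and $\mathcal F_i1_\lambda\colon\lambda\to\lambda-\alpha_i$. Its 2-morphisms are generated by the dot, crossing, cup and cap
$$\xi\colon\mathcal E_i\to\mathcal E_i,\quad \tau\colon\mathcal E_i\mathcal E_j\to\mathcal E_j\mathcal E_i,\quad \eta\colon1_\lambda\to\mathcal F_i\mathcal E_i1_\lambda,\quad \varepsilon\colon\mathcal E_i\mathcal F_i1_\lambda\to1_\lambda,$$
of degrees $2d_i$, $-(\alpha_i,\alpha_j)$, $d_i(1+\lambda_i)$ and $d_i(1-\lambda_i)$. The relations are as follows.

1. The cup and cap satisfy the zigzag identities.
2. Number the strands from the left. On $\mathcal E_i\mathcal E_j$,
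$$\tau\xi_1-\xi_2\tau=\xi_1\tau-\tau\xi_2=\mathbf 1\{i=j\},\qquad\tau^2=Q_{ij}(\xi_1,\xi_2).$$
On $\mathcal E_i\mathcal E_j\mathcal E_l$,
$$\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2=\mathbf 1\{i=l\}\,\frac{Q_{ij}(\xi_1,\xi_2)-Q_{ij}(\xi_3,\xi_2)}{\xi_1-\xi_3}.$$
3. Let $\sigma=(\mathcal F_i\mathcal E_j\varepsilon)(\mathcal F_i\tau\mathcal F_i)(\eta\mathcal E_j\mathcal F_i)\colon\mathcal E_j\mathcal F_i\to\mathcal F_i\mathcal E_j$. For $i\ne j$ it is invertible. For $i=j$ the following are invertible, where a subscript counts dots:
$$(\sigma,\varepsilon_0,\dots,\varepsilon_{\lambda_i-1})^T\colon\mathcal E_i\mathcal F_i1_\lambda\to\mathcal F_i\mathcal E_i1_\lambda\oplus1_\lambda^{\oplus\lambda_i}\qquad(\lambda_i\ge0),$$
$$(\sigma,\eta_0,\dots,\eta_{-\lambda_i-1})\colon\mathcal E_i\mathcal F_i1_\lambda\oplus1_\lambda^{\oplus-\lambda_i}\to\mathcal F_i\mathcal E_i1_\lambda\qquad(\lambda_i\le0).$$

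We suppress grading shifts and write HOM for graded 2-hom spaces. Two known results will be used.

**(K1)** [B] This 2-category is isomorphic to that of Khovanov and Lauda, with parameters $Q_{ij}$. In particular there is a second adjunction $\eta'\colon1_\lambda\to\mathcal E_i\mathcal F_i1_\lambda$, $\varepsilon'\colon\mathcal F_i\mathcal E_i1_\lambda\to1_\lambda$. The last entry of the inverse in relation 3 is $\eta'$ if $\lambda_i>0$, and $\varepsilon'$ if $\lambda_i<0$.

**(K2)** [KL, Proposition 3.11], [W, Theorem A] For each matching of the boundary points, choose a diagram with the least number of crossings. Over $\mathbb Q$, each HOM space is spanned by these diagrams, with dots at one end of each strand and a monomial in bubbles of positive degree on the right. Fake bubbles are included, and the generating series of the bubbles of the two orientations are mutually inverse.

## 3 The 2-category of foams with a wall

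### 3.1 Closed foams

Fix an ordered set $\Pi$ of $N$ *pigments* and rings $R\subset S$ as follows. The generators of $S$ have degree 2.

- **Type B.** $\Pi=\{1,\dots,N\}$, $S=\mathbb Z[y_1,\dots,y_N]$, $x_p=y_p^2$ and $R=S^{\mathfrak S_N}$.
- **Type C.** $N=2n$, $\Pi=\{1<\bar1<\dots<n<\bar n\}$, $S=\mathbb Z[x_1,\dots,x_n]$, $x_{\bar p}=-x_p$ and $R=\mathbb Z[x_1^2,\dots,x_n^2]^{\mathfrak S_n}$.
- **Type D.** $\Pi=\{1,\dots,N\}$, $S=\mathbb Z[x_1,\dots,x_N]$ and $R=S^{\mathfrak S_N}$.

Let $X=\mathbb R^2\times[0,\infty)$, with wall $W=\partial X$.

**Definition 3.1.** A *closed foam* is a compact piecewise linear $\mathfrak{gl}_N$-foam $F\subset X$, as in [RW], except that it may end transversally on $W$ in a web. Its facets are co-oriented and have thicknesses in $\{1,\dots,N\}$. Along a seam, facets of thicknesses $a$ and $b$ merge into one of thickness $a+b$, compatibly with the co-orientations. Seams may meet in the usual tetrahedral vertices.

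A facet of thickness $a$ may be decorated by a homogeneous symmetric integer polynomial in $a$ variables. In type B the edges of $F\cap W$ may be decorated too. In type D each region of $W\setminus F$ has a label in $\{0,\dots,N\}$.

We orient the wall edges so that the co-orientation points to their left. A wall vertex with two incoming edges is a *merge*.

A *colouring* $c$ assigns to each facet a subset of $\Pi$ whose size is the thickness. At each seam the large set must be the disjoint union of the other two. The facets containing $p$ form a compact co-oriented surface $F_p$, with indicator function $\delta_p$.

Let $m_p\colon X\to\mathbb Z$ vanish far away, be locally constant off $F_p$, and increase by 1 across $F_p$ in the direction of the co-orientation. On $F_p$ it takes the lower value. Put $M_p=m_p+\delta_p$. We impose two further conditions on colourings.

- In type C, the colours of wall edges are stable under $p\leftrightarrow\bar p$.
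- In type D, the label of each wall region is the number of $p$ for which $m_p$ is odd there.

Let $\operatorname{dec}(c)$ be the product of the decorations. They are evaluated at the $x_p$ on facets and at the $(-1)^{m_p}y_p$ on wall edges, with $p$ running through the colour.

For a compactly supported function $f$ that is constant on the open cells of a triangulation, let $\int f=\sum_C(-1)^{\dim C}f(C)$ be its Euler integral. Put
$$\chi_p=\int_X\delta_p,\qquad\chi_{pq}=\int_X\delta_p\delta_q,\qquad s_{pq}=\int_X\delta_pm_q,$$
$$o_p=\int_W\mathbf 1\{M_p\text{ odd}\},\qquad b_{pq}=\int_W\mathbf 1\{M_pM_q\text{ odd}\},\qquad h_p^e=\tfrac12\bigl(\chi_p+(-1)^eo_p\bigr).$$
Here and below $e\in\mathbb Z/2$.

**Lemma 3.2.** Modulo 2 we have $\chi_p\equiv o_p$ and $s_{pq}+s_{qp}+\chi_{pq}\equiv b_{pq}$.

*Proof.* Write $m=(m_p,m_q)$ and $M=(M_p,M_q)$. We claim that every $g\colon\mathbb Z^2\to\mathbb Z$ satisfies
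$$\int_X\bigl(g(M)-g(m)\bigr)\equiv\int_W\bigl(g(M)-g(0)\bigr).$$
Only finitely many values occur, so by linearity we may take $g(s,t)=\mathbf 1\{s\ge a,\ t\ge b\}$. The left side is then the Euler characteristic of the frontier of $\{g(M)=1\}$ in $X$, a compact orientable surface. Up to sign, the right side is that of a planar surface with the same boundary. Both have the parity of the number of boundary circles. Now take $g=s$ and $g=st$. ∎

In type B put $[p,q]_e=y_p-(-1)^ey_q$. In type D put $[p,q]_0=x_p-x_q$ and $[p,q]_1=1$.

A merge *separates* two pigments if they lie on different incoming edges. If $p$ is on the left and $q$ on the right, give it the factor $(-1)^{m_p}[p,q]_{m_p+m_q}$ in types B and D, with $m$ taken at the vertex. In type C the factor is $x_p^2-x_q^2$ if both pigments are unbarred, and 1 otherwise. Let $\Gamma_{pq}$ be the product of these factors over all merges separating $p$ and $q$, in either order.

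**Definition 3.3.** The *evaluation* of $F$ is $\langle F\rangle=\sum_c\langle F,c\rangle$. In types B and D the *weight* of $c$ is
$$\langle F,c\rangle=\operatorname{dec}(c)\prod_{p<q}\frac{T_{pq}}{\Gamma_{pq}},\qquad T_{pq}=(-1)^{s_{pq}}\prod_{e}\frac{[q,p]_e^{\,\chi_{pq}+(-1)^eb_{pq}}}{[q,p]_e^{\,h_p^e}\,[p,q]_e^{\,h_q^e}}.$$
In type C put $\Delta_p=\prod_{r\ne p}(x_r-x_p)$, so that $\Delta_{\bar p}=-\Delta_p$, and let
$$\langle F,c\rangle=\operatorname{dec}(c)\prod_{p=1}^n\Delta_p^{-h_p^0}\Delta_{\bar p}^{-h_{\bar p}^1}\prod_{p<q\text{ in }\Pi}\frac{(-1)^{s_{pq}}(x_q-x_p)^{\chi_{pq}}}{\Gamma_{pq}}.$$

All these quantities are isotopy invariants. By Lemma 3.2 the exponents are integers and $T_{pq}=T_{qp}$. In type C, reversing the order of a pair multiplies its factor by $(-1)^{b_{pq}}$.

Suppose $F$ misses the wall. Then $s_{pq}$ has the parity of the number of circles in $F_p$ across which $m_q$ jumps, which is one of the numbers $\theta^\pm_{pq}$ of [RW]. So we recover their formula in the $x_p$, up to a sign determined by $\sum\chi_p/2$ and $\sum\chi_{pq}$. These sums do not depend on $c$.

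Fix $p\ne q$ and put $\pi=T_{pq}/\Gamma_{pq}$, in type B or D. Let $F_\triangle$ be the surface formed by the facets containing exactly one of $p,q$. Let $\Sigma^e$ be the union of $F_\triangle$ and the closed wall regions where $m_p+m_q\not\equiv e$. It is a surface without boundary in $\mathbb R^3$. It is compact for $e=0$ and has one non-compact component for $e=1$.

The *swap* along a compact component $\Sigma$ exchanges $p$ and $q$ on the facets of $\Sigma$. It preserves $\delta_p+\delta_q$, $m_p+m_q$ and $\Sigma^e$. Off $\Sigma$, it changes the parities of $m_p$ and $m_q$ exactly in the solid bounded by $\Sigma$. On the wall, they therefore change exactly on the regions contained in $\Sigma$. In particular, swaps with $e=0$ respect the labels of type D.

**Lemma 3.4.** We have $\pi=\pm[q,p]_0^{-\rho_0}[q,p]_1^{-\rho_1}$, where $\rho_e$ is at most the number of spheres in $\Sigma^e$. The swap along $\Sigma$ multiplies $\pi$ by $(-1)^{\chi(\Sigma)/2}$.

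*Proof.* Let $\nu_e$ count the merges separating $p,q$ at which $m_p+m_q\equiv e$, and put $\nu=\nu_0+\nu_1$. The set $F_p\cap F_q\cap W$ consists of circles and $\nu$ intervals. The definition gives $\pi=(-1)^\kappa\prod_e[q,p]_e^{-\rho_e}$, with
$$\rho_e=h_p^e+h_q^e-\chi_{pq}-(-1)^eb_{pq}+\nu_e,$$
$$\kappa=h_q^0+s_{pq}+\sum_{\text{separating merges}}\bigl(m_q+\mathbf 1\{p\text{ is on the left}\}\bigr).\tag{3.1}$$

The seams separating $p$ and $q$ form circles and $\nu$ arcs, so
$$\chi(F_\triangle)=\chi_p+\chi_q-2\chi_{pq}+\nu.$$
Let $\Omega=\Sigma^0\cap W$. The ends of the $\nu$ intervals cut $2\nu$ arcs out of $\partial\Omega$. Apart from whole circles, $M_p+M_q$ is odd exactly on the interior of $\Omega$, on every second arc, and at $2\nu_1$ of the ends. Hence
$$o_p+o_q-2b_{pq}=\chi(\Omega)-\nu+2\nu_1.$$
Substituting gives $2\rho_e=\chi(F_\triangle)+(-1)^e\chi(\Omega)$. Thus $\rho_0=\chi(\Sigma^0)/2$ and $\rho_1=\chi(\Sigma^1\cup\{\infty\})/2-1$. This proves the first claim, and shows that swaps preserve $\rho_0$ and $\rho_1$.

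Let $V\subset X$ be the solid bounded by $\Sigma$. By induction on nesting, it suffices to show that swapping all components in $V$ changes $\kappa$ by $\chi(\Sigma^e\cap V)/2$ modulo 2. By (3.1), that change depends only on $F_p$, $F_q$ and $m_q$ in a small regular neighbourhood $U$ of $V$ in $X$.

Along the frontier of $U$ the surfaces $F_p$ and $F_q$ coincide. Extend $m_q|_U$ over an outer collar so that it becomes zero, by rounding a generic piecewise linear function. Colour the new jump surfaces by $\{p,q\}$. This gives a two-pigment foam $G$ with the same data in $U$, and hence the same change in $\kappa$.

For $G$ we have $\Sigma^0(G)=\Sigma^e\cap V$, and our move exchanges $p$ and $q$ everywhere. Since $T_{pq}=T_{qp}$, it acts on $\pi(G)$ by exchanging the two variables. This multiplies $\pi(G)$ by $(-1)^{\rho_0(G)}$, as required. ∎

**Proposition 3.5.** For every closed foam, $\langle F\rangle\in R$.

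*Proof. Symmetry.* In types B and D this follows from $T_{pq}=T_{qp}$. In type C, exchanging two adjacent pairs $\{p,\bar p\}$ and $\{q,\bar q\}$ reverses four pairs with the same $b_{pq}$. Exchanging $p$ and $\bar p$ costs $(-1)^{o_p}$ in the $\Delta$-factors and $(-1)^{b_{p\bar p}}=(-1)^{o_p}$ in the pair $(p,\bar p)$. So $\langle F\rangle$ is invariant, and it remains to exclude poles.

*A cancellation principle.* Let $\ell$ be a linear form, and expand rational functions in powers of $\ell$, using complementary linear coordinates. Consider the colourings $c_\zeta$, $\zeta\in\{\pm1\}^t$, obtained from one colouring by swaps along components $\Sigma_1,\dots,\Sigma_t$. Let $\mathcal A$ be the ring of functions of $\zeta$ that are power series in $\ell,\zeta_1\ell,\dots,\zeta_t\ell$.

A regular function whose residue modulo $\ell$ is independent of $\zeta$ lies in $\mathcal A$ in either of these cases:

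(i) it depends on at most one $\zeta_j$;

(ii) up to sign, it is a product of linear forms prime to $\ell$, with exponents affine in $\zeta$.

For (ii), divide by the residue and use $(1+a\ell)^{b\zeta_j}=\exp(b\zeta_j\log(1+a\ell))$.

Suppose that $\langle F,c_\zeta\rangle/\pi(c_\zeta)\in\mathcal A$. By Lemma 3.4, $\pi(c_\zeta)$ is a constant multiple of $\prod_j\zeta_j^{\chi(\Sigma_j)/2}$. Only terms containing $\zeta_j\ell$ for every sphere $\Sigma_j$ survive the sum over $\zeta$. They cancel the pole of $\pi$, so the sum is regular along $\ell$.

*Types B and D.* Take $\ell=[p,q]_e$, with $e=0$ in type D, and use all compact components of $\Sigma^e$. Modulo $\ell$, a swap permutes the values $x_r$ on each facet. It also permutes the values $(-1)^{m_r}y_r$ on each wall edge; in type D read the pairs $(m_r\bmod2,\,x_r)$ instead. To see this, consider the region to the right of the edge.

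- If it lies in the swapped component, the values of $p$ and $q$ are exchanged modulo $\ell$.
- If it is not in $\Sigma^e$, these values agree modulo $\ell$ and do not change.
- If it lies in another component, nothing changes on the edge.

By (i), $\operatorname{dec}(c)$ and all factors $\Gamma^{-1}$ other than $\Gamma_{pq}^{-1}$ together give an element of $\mathcal A$.

For a third pigment $r$, put $f_p=\chi_{rp}-\chi_p/2$ and $g_p=b_{rp}-o_p/2$. Up to a factor independent of $\zeta$,
$$T_{rp}=(-1)^{s_{rp}+\chi_{rp}+b_{rp}}\,[r,p]_0^{f_p+g_p}\,[r,p]_1^{f_p-g_p}.$$
Swaps preserve $\delta_p+\delta_q$ and $m_p+m_q$. On $W$ they also preserve $\mathbf 1\{M_p\text{ odd}\}+(-1)^e\mathbf 1\{M_q\text{ odd}\}$. So they preserve the sign in $T_{rp}T_{rq}$, and the numbers $f_p+f_q$ and $g_p+(-1)^eg_q$.

Since $[r,q]_{e'}\equiv[r,p]_{e'+e}$ modulo $\ell$, the residue of $T_{rp}T_{rq}$ is independent of $\zeta$. The exponents are affine in $\zeta$, because their integrands depend at each point on at most one $\zeta_j$. Hence (ii) applies and there is no pole.

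*Type C, the forms $x_p\pm x_q$.* By symmetry take $p=1$, $q=2$ and $\ell=x_p-x_q$. Glue $F_p$ to the reflection of $F_{\bar p}$ in $W$, and likewise for $q$. This gives a two-pigment foam in $\mathbb R^3$ with no wall, whose data we mark by a tilde. Its swaps induce changes of colouring of $F$: they exchange $p,q$ on the upper part and $\bar p,\bar q$ on the reflected part. We apply the principle with $\tilde\pi$.

Let $\nu'$ count the separating merges with $p$ on the left. Along $F_p\cap W$ the function $m_q$ has $\nu'$ downward and $\nu'$ upward jumps, so $\int_W\delta_pm_q=-\nu'$. Therefore
$$\tilde\chi_p/2=h_p^0+h_{\bar p}^1,\qquad\tilde\chi_{pq}=\chi_{pq}+\chi_{\bar p\bar q}-\nu,\qquad\tilde s_{pq}=s_{pq}+s_{\bar p\bar q}+\nu'.$$
Also $\Gamma_{pq}=(-1)^{\nu'}(x_q^2-x_p^2)^\nu$. Up to a constant, the four $\Delta$-factors of $p,\bar p,q,\bar q$ and the factors of the pairs $(p,q),(\bar p,\bar q)$ thus multiply to
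$$(-1)^{h_{\bar p}^1+h_{\bar q}^1}\ \tilde\pi\prod_{r\ne p,q}(x_r-x_p)^{-\tilde\chi_p/2}(x_r-x_q)^{-\tilde\chi_q/2}.$$
The last product is in $\mathcal A$ by (ii).

Reverse the pair $(\bar p,q)$, at the cost of $(-1)^{b_{pq}}$. The resulting sign is constant, because
$$2(h_{\bar p}^1+h_{\bar q}^1+b_{pq})=\chi_{\bar p}+\chi_{\bar q}-\int_W\mathbf 1\{M_p+M_q\text{ odd}\}.$$
The sum of the remaining exponents $s$ involves our four pigments only through $\delta_p+\delta_q$, $\delta_{\bar p}+\delta_{\bar q}$ and $m_{\bar p}+m_{\bar q}$. So it is constant too.

Everything else is a product over cells of decorations and of differences of values, or their inverses, prime to $\ell$. On each cell the values of the pigments present can be listed so that each satisfies (i). This excludes a pole along $\ell$.

*Type C, the factors $2x_p$.* Fix the colouring of the wall web, and sum the type D weights of its extensions, with all $N$ variables independent. Swaps for $(p,\bar p)$ take place away from the wall. By the type D argument, this sum has only denominators $x_p-x_q$ with $q\ne\bar p$.

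Now set $x_{\bar p}=-x_p$. Apart from merge factors, the ratio of the type C weight to the type D weight is
$$\prod_{p=1}^n\Delta_{\bar p}^{o_p}\prod_{p<q}(x_q-x_p)^{-b_{pq}}.$$
The ratio depends only on the wall colouring, and its factors $2x_p$ cancel because $b_{p\bar p}=o_p$. So neither $2$ nor $x_p$ divides the denominator of $\langle F\rangle$. ∎

### 3.2 The 2-category $\mathbf{2Foam}_N$

We now apply the universal construction of [BHMV].

**Definition 3.6.** An object of $\mathbf{2Foam}_N$ is a finite sequence of co-oriented points with thicknesses in $(0,\infty)$. In type D the endpoint $0$ also has a label. The 1-morphisms are webs in $[0,1]\times[0,\infty)$, which may end on the wall. The 2-morphisms are $\mathbb Z$-linear combinations of foams with corners between such webs, lying in a box of finite height that stands on the wall. Labels and decorations are as in Definition 3.1.

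A combination is zero if it evaluates to zero for every completion outside the box to a closed foam. Both compositions are gluing, with the usual rescalings. We adjoin a zero object and formal direct sums.

The degree of $\langle F,c\rangle$ is a sum of terms for the decorations and merges, and an Euler integral. Each depends only on thicknesses and labels, apart from the degrees of the decorations. We grade foams with corners by the same expression, counting the source and target webs with weight $\frac12$ in the integral. This is additive under both compositions.

Let $\emptyset$ be the object with no points, with label 0 in type D.

**Lemma 3.7.** Evaluation embeds the ring $\operatorname{END}(1_\emptyset)$ in $R$.

*Proof.* A closure places a closed foam $F$ in a region of another foam, where $m$ has some constant value $\omega$. Euler integrals add. So the weight is that of the outer foam times a weight for $F$ with $m$ shifted by $\omega$. Only $\omega$ modulo 2 matters, and in type D it is zero.

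In type B, shift $m_p$ by one. By (3.1) this fixes $\kappa$ and exchanges $\rho_0$ and $\rho_1$. Its effect, also on decorations, is the substitution $y_p\mapsto-y_p$.

In type C, shift $m_p$ and $m_{\bar p}$ by one. The $\Delta$-factors change by $(-1)^{o_p}$ and the pair $(p,\bar p)$ by $(-1)^{\chi_p}$, and these cancel. All other signs occur twice.

So a combination with zero evaluation has zero evaluation in every closure. ∎

## 4 Foamation

For a weight $\lambda$, define $a_1,\dots,a_k$, and $w$ in type D, by $\lambda_i=a_{i+1}-a_i$ for $1\le i<k$ and
$$\lambda_0=2a_1-N\ \ \text{(B)},\qquad\lambda_0=a_1-n\ \ \text{(C)},\qquad(\lambda_0,\lambda_{0'})=(a_1+w-N,\ a_1-w)\ \ \text{(D)}.\tag{4.1}$$
For a given $\lambda$, the solution is integral for all $N$ of one parity. Let $\Lambda$ be the weight whose solution is zero.

**Definition 4.1.** If the solution does not lie in $\{0,\dots,N\}$, then $\mathcal H_N$ sends $\lambda$, and every diagram with a region of weight $\lambda$, to zero. Any other diagram in $[0,1]^2$ whose crossings point upwards is sent to the following foam.

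- For $1\le j\le k$ take the sheet $[0,1]^2\times\{j\}$, co-oriented towards the wall. Over a region of weight $\lambda$ it has thickness $a_j$. In type D the wall under that region has label $w$.
- For each $i$-strand take its product with $[\,|i|,|i|+1\,]$, co-oriented to the left of the strand. It has thickness 1, except for $i=0$ in type C, where it has thickness 2. A crossing with $|i|=|j|$ is first replaced by a merge followed by a split.
- A dot decorates its strip by the variable $x$. For $i=0$ in type B it instead decorates the wall edge by its variable. For $i=0$ in type C it decorates the strip by minus the product of its two variables.

Facets of thickness zero are erased. Cross sections define $\mathcal H_N$ on objects and 1-morphisms. In particular $\mathcal H_N(\Lambda)=\emptyset$.

**Theorem 4.2.** Let $\mathfrak g$ be of type B, C or D, and let $N\geq1$, with $N$ even in type C.

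(a) $\mathcal H_N\colon\mathcal U(\mathfrak g)\to\mathbf{2Foam}_N$ is a degree preserving $\mathbb Z$-linear 2-functor.

(b) Fix 1-morphisms $Y,Z\colon\lambda\to\lambda'$ and a degree. For all sufficiently large $N$ of the parity required by (4.1), $\mathcal H_N$ is injective on that degree of $\operatorname{HOM}(Y,Z)\otimes\mathbb Q$.

(c) For $Y,Z\colon\Lambda\to\lambda$, let $\mathcal L(Y,Z)$ be $\operatorname{HOM}(Y,Z)$ modulo the span of the 2-morphisms factoring through some $Z'\mathcal F_i1_\Lambda$. Then
$$\mathcal L(Y,Z)\longrightarrow\operatorname{HOM}(\mathcal H_NY,\mathcal H_NZ)$$
is surjective, and bijective after tensoring with $\mathbb Q$. The target is a free graded $R$-module of finite rank.

The quotient $\mathcal L$ is Rouquier's universal categorification of the simple module of lowest weight $\Lambda$ [R]. Part (c) gives it a topological description.

*Proof.* We first turn the foams into explicit matrices, and then check the relations on these.

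**States.** A *state* is a sequence $\mu=(\mu^0,\dots,\mu^k)$ in $\mathbb Z^\Pi$ such that each $\mu^{j-1}-\mu^j$ is the indicator of a subset $A_j\subset\Pi$. In type C we require $\mu^0_p=\mu^0_{\bar p}$. Its weight is given by (4.1), with $a_j=|A_j|$ and $w$ the number of odd entries of $\mu^0$.

An *$i$-step* $\mu\to\mu'$ between states raises one entry $\mu_p^{|i|}$ by 1, and has *value* $x_p$. At the wall this is modified as follows.

- In type B a $0$-step has value $(-1)^{\mu_p^0}y_p$.
- In type C a $0$-step raises both $\mu^0_p$ and $\mu^0_{\bar p}$, and has value $x_p^2$.
- In type D the step has node $0$ if $\mu_p^0$ is even, and node $0'$ if it is odd.

Consider a closure of the foam of a diagram. Colouring the part in the box amounts to assigning states to the regions, so that crossing an $i$-strand from right to left is an $i$-step. Here $\mu^j$ is the value of $m$ just above height $j$. A dot evaluates to the value of its step.

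For a state put $O_i(\mu;u)=\prod_{A_{i+1}}(u-x_q)\big/\prod_{A_i}(u-x_q)$ if $i\ge1$. At the wall put
$$O_0=\frac{\prod_{A_1}(u^2-x_q)}{\prod_\Pi\bigl(u-(-1)^{\mu_q^0}y_q\bigr)}\ \ \text{(B)},\qquad O_0=\frac{\prod_{A_1}(u-x_q^2)}{\prod_{q=1}^n(u-x_q^2)}\ \ \text{(C)},\qquad O_0=\frac{\prod_{A_1}(u-x_q)}{\prod_{\mu_q^0\text{ even}}(u-x_q)}\ \ \text{(D)}.$$
For $O_{0'}$ replace "even" by "odd". By inspection, $O_i$ has degree $\lambda_i$ and only simple zeros and poles. Its poles are the values of the $i$-steps out of $\mu$, and its zeros are the values of those into $\mu$. For a $j$-step $\mu\to\mu'$ of value $v$,
$$\frac{O_i(\mu';u)}{O_i(\mu;u)}=\begin{cases}(u-v)^2&i=j,\\ t_{ij}/Q_{ij}(u,v)&i\ne j.\end{cases}\tag{4.2}$$

**Local weights.** Define the weight of a coloured diagram by Definition 3.3, integrating only over the part of the box above $[0,1]\times(0,1]$. Identity diagrams have weight 1, and weights multiply under both compositions.

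Summing over interior colourings assigns a matrix to each diagram. Its rows and columns are the paths of states along the top and bottom, and it splits into finite blocks according to the two end states. The weight of a coloured closure is the local weight times a factor depending only on the colouring outside the box. Hence *every integral linear relation between these matrices holds in $\mathbf{2Foam}_N$.*

We integrate first along the lines perpendicular to the wall. At a point of the square, let $m^j$ and $M^j$ be the least and greatest $\mu^j$ among the adjacent regions. An integrand $\phi(m,M)$ vanishing for $m=M$ has fibre integral
$$\sum_{j=1}^k\phi(m^j,M^{j-1})-\sum_{j=1}^{k-1}\phi(m^j,M^j),\tag{4.3}$$
because the wall point cancels the lowest open interval. For $\delta_p$ this is $M_p^0$ minus a constant, so the local exponents $h_p^e$ are integers.

*Crossings.* Put $P_{ii}(z,v)=1/(z-v)$. We claim that a coloured crossing has weight
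$$P_{ij}(z,v),\tag{4.4}$$
where $(i,z)$ and $(j,v)$ are the nodes and values of its lower left and lower right strands.

Let $\alpha$ and $\beta$ be the increments of these two steps, and let $\mu$ be the state on the right. The cells that contribute are the crossing, the two lower strands and the lower region. Their signs are $+,-,-,+$, and their pairs $(m,M)$ are
$$(\mu,\mu+\alpha+\beta),\quad(\mu+\beta,\mu+\alpha+\beta),\quad(\mu,\mu+\beta),\quad(\mu+\beta,\mu+\beta).$$
The closed edge between a merge and a split counts as one point. Terms depending only on $m$ or only on $M$ cancel, while $M_p^lm_q^{l'}$ contributes $-\alpha_p^l\beta_q^{l'}$.

By (4.3), each pigment $p$ of $\alpha$ and $q$ of $\beta$ therefore contribute $x_p-x_q$ if $|j|=|i|+1$. They contribute its inverse if $i=j\ge1$, and 1 otherwise. This holds for either order of $p$ and $q$. If $|i|=|j|=0$ there is also the merge factor.

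This gives (4.4), except for a sign $-1$ in type D when $i=0'$ and $|j|=0$. We absorb that sign into the definition of $\mathcal H_N(\tau)$.

*Circles.* Let $\mu\to\mu'$ be an $i$-step of value $z$ and pigment $p$. We claim that a circle with $\mu$ outside and $\mu'$ inside has weight
$$\pm\operatorname{Res}_{u=z}O_i(\mu;u),\tag{4.5}$$
with a sign depending only on $i$ and the weight of $\mu$. Each exponent is the fibre integral for $\mu'$ minus that for $\mu$. In particular, exchanging inside and outside inverts the weight.

For $i\ge1$ the exponents are
$$\chi_{pq}=\mathbf 1\{q\in A_{i+1}\}-\mathbf 1\{q\in A_i\},\qquad s_{pq}=-\mathbf 1\{q\in A_{i+1}\},\qquad s_{qp}=\mathbf 1\{q\in A_i\},$$
and the others vanish. The weight is $\prod_{A_{i+1}}(x_p-x_q)\big/\prod_{A_i\setminus p}(x_q-x_p)$.

For a wall step in type B or D the exponents are
$$\chi_p=1,\qquad o_p=(-1)^{\mu_p^0},\qquad b_{pq}=o_p\mathbf 1\{\mu_q^0\text{ odd}\},$$
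$$\chi_{pq}=\mathbf 1\{q\in A_1\},\qquad s_{pq}=\mu_q^0-\chi_{pq},\qquad s_{qp}=0.$$
The weight is
$$\prod_{A_1}(x_p-x_q)\Big/\prod_{q\ne p}(-1)^{\mu_q^0}[q,p]_{\mu_p^0+\mu_q^0}.$$

In type C the $\Delta$-factors give $(-1)^{\mu_p^0}/\Delta_p$, and the pair $(p,\bar p)$ gives $(-1)^{\mu_p^0}(x_{\bar p}-x_p)$. The other pairs give $\prod_{A_1}(x_q^2-x_p^2)$, since each sign $(-1)^{\mu_q^0}$ occurs twice or not at all. This proves (4.5) in every case.

**Zigzags and degrees.** The zigzag identities are isotopies. A cup or cap has half the degree of its circle. An $(i,j)$-crossing has the average of the degrees of $P_{ij}$ and $P_{ji}$. Values of $i$-steps have degree $2d_i$, so (4.4) and (4.5) give the degrees of Definition 2.1.

**The quiver Hecke relations.** The relations in item 2 of Definition 2.1 hold in the polynomial representation [R, §3.2]. There dots multiply by variables, and $(\tau f)(u,v)$ is $P_{ij}(v,u)f(v,u)$ for $i\ne j$ and $(f(u,v)-f(v,u))/(u-v)$ for $i=j$.

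Call a pair (node, value) a *letter*. Evaluating polynomials shows that the same formulas satisfy the relations on functions on all orderings of a set of distinct letters. Call $(i,z)$ and $(j,v)$ *linked* if $i\ne j$ and $Q_{ij}(z,v)=0$. For a linked pair one of $P_{ij}(z,v)$ and $P_{ji}(v,z)$ vanishes, so it can be transposed in only one direction. Filter by the number of linked pairs in that final order. On the associated graded space the relations still hold, and all linked transpositions act by zero.

Now consider a path of at most three steps. Its letters are distinct: after the step $(i,z)$ the function $O_i$ vanishes at $z$, and by (4.2) one further step cannot create a pole there. Also by (4.2), transposing two adjacent letters gives a path exactly when they are not linked. By (4.4), our matrices are therefore direct sums of summands of the graded representations just described. The relations follow.

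**The inversion relations.** Rescale the basis vectors for the $\mathcal F$-strands so that all entries of $\eta$ and $\varepsilon$ are 1. The zigzag identities allow this. Let $\eta'$ and $\varepsilon'$ be the foams of the oppositely oriented cup and cap, multiplied by the sign in (4.5). They satisfy the zigzag identities too. With outer state $\mu$, the entries of $\varepsilon'$ and $\eta'$ are respectively
$$\theta_z=\operatorname{Res}_zO_i(\mu),\qquad\theta'_v=\operatorname{Res}_vO_i(\mu)^{-1}.$$

Expand $O_i=\sum_{r\ge0}C_ru^{\lambda_i-r}$ and $O_i^{-1}=\sum_{r\ge0}C'_ru^{-\lambda_i-r}$. The residue theorem gives
$$\varepsilon'\eta_f=C_{f+1+\lambda_i},\qquad\varepsilon_f\eta'=C'_{f+1-\lambda_i}.\tag{4.6}$$
One of these two families contains all nonconstant coefficients of its series, and $C_0=C'_0=1$. So every $C_r$ and $C'_r$ is the matrix of an integral combination of foams.

Put $\sigma'=(\varepsilon'\mathcal E_j\mathcal F_i)(\mathcal F_i\tau\mathcal F_i)(\mathcal F_i\mathcal E_j\eta')$, and consider the block with end states $\mu,\mu'$. A path for $\mathcal E_j\mathcal F_i$ has the form $\mu\leftarrow\underline\mu\to\mu'$, with letters $(i,v)$ and $(j,z)$. A path for $\mathcal F_i\mathcal E_j$ has the form $\mu\to\overline\mu\leftarrow\mu'$.

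Suppose $\mu\ne\mu'$, which is automatic when $i\ne j$. There is at most one path of each kind. Its letters cannot be linked, since (4.2) would then produce a double pole or a double zero. So either path exists exactly when the other does. The entries of $\sigma$ and $\sigma'$ are
$$P_{ij}(v,z)\qquad\text{and}\qquad P_{ji}(z,v)\,\frac{\operatorname{Res}_vO_i(\mu')}{\operatorname{Res}_vO_i(\underline\mu)}.$$
By (4.2) their product is $t_{ij}$ for $i\ne j$, and $-1$ for $i=j$. This settles the case $i\ne j$.

Suppose $i=j$ and $\mu=\mu'$. The two kinds of path correspond to the zeros $v$ and the poles $z$ of $O_i(\mu)$. The entries of $\sigma$ and $\sigma'$ are $1/(z-v)$ and $\theta'_v\theta_z/(z-v)$. For zeros $v,v'$, the residue theorem applied to $O_i/((u-v)(u-v'))$ gives
$$\sum_z\frac{\theta_z}{(z-v)(z-v')}+\frac{\mathbf 1\{v=v'\}}{\theta'_v}=\sum_{f+g+r=\lambda_i-1}C_r\,v^f(v')^g.$$
Multiply by $\theta'_{v'}$, and argue in the same way with $O_i^{-1}$. On all blocks we obtain
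$$1+\sigma'\sigma=\sum_{f+g+r=\lambda_i-1}C_r\,\eta'_g\varepsilon_f,\qquad 1+\sigma\sigma'=\sum_{f+g+r=-\lambda_i-1}C'_r\,\eta_g\varepsilon'_f.$$

For $\lambda_i\ge0$, the first identity gives a left inverse, made of foams, to the map in relation 3. For $\lambda_i\le0$, the second gives a right inverse. Every block is square, because the number of zeros of $O_i$ minus the number of poles is $\lambda_i$. So these inverses are two-sided, which proves (a).

The last entry of the inverse is our $\eta'$ for $\lambda_i>0$ and our $\varepsilon'$ for $\lambda_i<0$. A unit and a counit determine each other. So by (K1), $\mathcal H_N$ sends the second adjunction to ours. By (4.6) it sends the bubbles, including the fake ones, to the $C_r$ and $C'_r$.

**Faithfulness.** By adjunction we may assume that $Y=1_\lambda$ and that $Z$ is a word of length $2t$. Use (K2) to write a nonzero element of the given degree as $f=\sum_{\mathfrak m}D_{\mathfrak m}g_{\mathfrak m}$. Here $D_{\mathfrak m}$ is the chosen diagram for the matching $\mathfrak m$, and $g_{\mathfrak m}$ is a polynomial in $t$ dots and the bubbles $C_r$ of all nodes. The degrees of the $g_{\mathfrak m}$ are bounded independently of $f$ and $N$. Choose $\mathfrak m$ with $g_{\mathfrak m}\ne0$ and with the most crossings.

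Use states with $\mu^0\in\{0,1\}^\Pi$, and $\mu^0=0$ in type C. The *column* of a pigment records $\mu_p^0$ and its membership in each $A_j$. In type C we treat $\{p,\bar p\}$ as a single pigment with both records. The weight of a state is the sum of contributions of its columns, and the sum over all possible columns is zero. So for large $N$ of the right parity, some state $\mu$ of weight $\lambda$ contains every column as often as we like.

Put $\mu$ in the outer region of $D_{\mathfrak m}$. Give each strand its own pigment, with a column permitting the step across that strand. This colours $D_{\mathfrak m}$ and determines a boundary path $\gamma$.

In any colouring of $D_{\mathfrak m'}$ with boundary $\gamma$, following the pigments smooths some crossings and produces the matching $\mathfrak m$. If a crossing is smoothed, $D_{\mathfrak m'}$ has more crossings than $D_{\mathfrak m}$. By our choice of $\mathfrak m$, only the colouring just constructed contributes. So the $\gamma$-entry of $f$ is a nonzero weight times $g_{\mathfrak m}$, evaluated at the $t$ strand values and the coefficients of the $O_i(\mu)$.

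For large $N$ these arguments are algebraically independent in the required range of degrees. To see this, pass to the coefficients of $\log(u^{-\lambda_i}O_i)$ and subtract the contributions of the $t$ chosen pigments. What remains are linear forms in the power sums of the variables belonging to each column. In bounded degree those power sums are algebraically independent.

In each degree the linear forms that occur are linearly independent. Indeed, the forms of the wall nodes involve only $A_1$ and $\mu^0$. They are nonzero, and the two in type D are not proportional. The form of a node $i\ge1$ is the first to involve membership in $A_{i+1}$. Thus the $\gamma$-entry of $f$ is nonzero.

It remains to detect this entry by a closure. Put the mirror image of $D_{\mathfrak m}$ on top, and close the $k$ sheets away from the wall into nested spheres. Surround everything by a hemisphere standing on the wall, of thickness $\sum_p\mu_p^0$. The part outside the box has a colouring inducing $\gamma$.

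Decorations distinguish the colours of each facet. So a combination of outside decorations, with coefficients in the fraction field of $S$, isolates this outside colouring. If $\mathcal H_N(f)$ were zero, the $\gamma$-entry would be zero too. This proves (b).

**Fullness.** The weights $\Lambda-\alpha_i$ are sent to zero, so the map in (c) is defined. By adjunction we may assume that $Y=1_\Lambda$ and that $Z$ is a word from $\Lambda$ to $\Lambda$.

Relation 3 makes $\mathcal F_i\mathcal E_j$ a summand of a sum of $\mathcal E_j\mathcal F_i$ and identities. Words whose rightmost factor is some $\mathcal F_i$ vanish in $\mathcal L$. Induct on the length, and then on the number of pairs with an $\mathcal F$ to the left of an $\mathcal E$. This shows that in $\mathcal L$ the word $Z$ is a summand of a finite sum of shifts of $1_\Lambda$. So it suffices to treat $Z=1_\Lambda$.

For the zero state, the coefficients $C'_1,\dots,C'_{-\Lambda_0}$ of $O_0^{-1}$ are, up to sign, the elementary symmetric polynomials that freely generate $R$. By Lemma 3.7, $\operatorname{END}(1_\emptyset)=R$ and our map is onto.

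By (K2), $\mathcal L(1_\Lambda,1_\Lambda)\otimes\mathbb Q$ is generated by the bubbles corresponding to the $C'_r$, $r\ge1$, of all nodes. For $r>-\Lambda_i$ such a bubble is $\varepsilon_f\eta'$ with $f\ge0$. It factors through $\mathcal E_i\mathcal F_i1_\Lambda$ and so vanishes. The remaining generators map to the free generators of $R$, which gives injectivity over $\mathbb Q$.

Finally, the target in (c) is a graded summand of a free $R$-module of finite rank. Since $R$ is non-negatively graded with $R_0=\mathbb Z$, it is free. ∎
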